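\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{titlesec}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cZ}{\mathcal{Z}}

\title{\normalsize{\uppercase{\bf{Nodal intersections and persistent nodal curves on the 3-dimensional torus}}}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\titleformat{\section}
  {\normalfont\scshape\centering\bf}{\thesection}{1em}{}
\titleformat{\subsection}
  {\normalfont\scshape\bf}{\thesubsection}{1em}{}
\numberwithin{equation}{section}
\maketitle

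\begin{abstract}
Fix a real-analytic arc on the flat torus $\R^3/\Z^3$. We prove that the Laplace eigenfunctions of eigenvalue $\lambda^2$ which do not vanish identically on the arc have $O(\lambda)$ zeros on it if and only if the arc is algebraic in the coordinates $e^{2\pi ix_j}$. We also determine the arcs that lie in nodal sets at arbitrarily high energy. Apart from the known examples on cylinders, they are exactly the algebraic arcs. For a generic analytic arc, the number of nodal intersections exceeds any prescribed function of $\lambda$ infinitely often. All three results rest on the fact that the number of lattice points on a sphere is not bounded by a constant times its radius.
\end{abstract}
{\bf Keywords:} nodal intersections, toral eigenfunctions, persistent nodal sets, lattice points on spheres.
\\
{\bf MSC(2020):} 58J50, 35P20, 11P21.

\section{Introduction}
\subsection{Eigenfunctions restricted to a curve}
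Write $\T^d=\R^d/\Z^d$ and $e(t)=e^{2\pi it}$. The dimension is $d=3$ unless another is specified. For a positive integer $m$ put
\begin{equation*}
\cE(m)=\{\mu\in\Z^d:|\mu|^2=m\},\qquad N=N_m=\#\cE(m),
\end{equation*}
and let $V_m$ be the space of real-valued functions
\begin{equation}
\label{eigen}
F(x)=\sum_{\mu\in\cE(m)}c_\mu e(\langle\mu,x\rangle).
\end{equation}
This is the real eigenspace of $-\Delta$ for the eigenvalue $\lambda^2=4\pi^2m$, and its dimension is $N$. Eigenfunctions are understood to be non-zero.

By an {\em arc} we mean the image $\cC$ of a real-analytic embedding $\gamma:[0,1]\to\T^3$. The number of nodal intersections
\begin{equation*}
\cZ(F)=\#\{x\in\cC:F(x)=0\}
\end{equation*}
is finite unless $F$ vanishes on all of $\cC$. When $N_m>0$ we set
\begin{equation*}
\cZ^*(m)=\sup\{\cZ(F):F\in V_m,\ F|_{\cC}\not\equiv0\}.
\end{equation*}
A subset of $\T^d$ is {\em persistent} if, for infinitely many $m$, some eigenfunction in $V_m$ vanishes on it. This paper answers the following two questions.
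\begin{enumerate}
\item Which arcs satisfy $\cZ^*(m)\ll\sqrt m$?
\item Which arcs are persistent?
\end{enumerate}

{\em Notation.} The symbols $\ll$, $\gg$, $\asymp$ and $O$ have their usual meaning. Implied constants may depend on $\cC$ and $d$ unless they are called absolute.

\subsection{Earlier work}
Toth and Zelditch \cite{totzel} proved the bound $O(\lambda)$ for analytic curves in analytic plane domains, provided that the curve is {\em good}: the eigenfunctions must not be smaller on it than $e^{-O(\lambda)}$. On $\T^2$, Bourgain and Rudnick \cite{brgafa} proved this bound for all analytic curves of nowhere vanishing curvature. In \cite{brinv} they showed that the persistent curves on $\T^2$ are the segments of closed geodesics. For $d\geq3$ they observed that certain cylinders are persistent, and proved that analytic hypersurfaces of non-zero Gauss--Kronecker curvature are not.

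Curves on $\T^3$ have codimension two, and these theorems do not apply to them. Rudnick, Wigman and Yesha \cite[Section 1]{ruwiye} pointed out that curves on persistent planes and cylinders are themselves persistent, and then turned to Gaussian random eigenfunctions. For a curve of length $L$ they found
\begin{equation}
\label{mean}
\mathbb{E}[\cZ]=\frac{2}{\sqrt3}L\sqrt m,
\end{equation}
and they proved concentration about the mean under curvature assumptions. Maffucci \cite{maff} proved concentration for straight segments, with variance bounds that depend on the rational relations between the coordinates of the direction.

Here we return to the deterministic problem. It is governed by an invariant that extends Maffucci's distinction between rational and irrational segments to all analytic arcs.

\subsection{Statements of the main results}
Embed $\T^d$ in $(\C^*)^d$ by $x\mapsto z=(e(x_1),\dots,e(x_d))$. Trigonometric polynomials then become Laurent polynomials in $z$.

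\begin{defin}
\label{defalg}
For $\cC\subset\T^d$, let $Y(\cC)$ be the Zariski closure of $\cC$ in $(\C^*)^d$, and put $\delta(\cC)=\dim_{\C}Y(\cC)$. An arc is \textbf{algebraic} if $\delta(\cC)=1$.
\end{defin}

For an arc, $\delta(\cC)$ is the transcendence degree of the field generated over $\C$ by the three functions $e(\gamma_j(t))$. For a segment of direction $\alpha$, it is the dimension of the $\mathbb{Q}$-span of $\alpha_1,\alpha_2,\alpha_3$. So the algebraic segments are the rational ones.

\begin{thm}
\label{thmbound}
An arc $\cC\subset\T^3$ satisfies $\cZ^*(m)\ll\sqrt m$ if and only if it is algebraic. If $\cC$ is not algebraic, then
\begin{equation}
\label{halfN}
\cZ^*(m)\geq N_m/2-1
\end{equation}
whenever $N_m>0$, and there are infinitely many $m\equiv3\pmod 8$ with
\begin{equation}
\label{loglog}
\cZ^*(m)\geq c\sqrt m\log\log m,
\end{equation}
where $c>0$ is absolute.
\end{thm}
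\noindent
Theorem \ref{thmbound} is proved in Section \ref{secbound}. For segments we obtain the exact order of magnitude at every energy.

\begin{cor}
\label{corseg}
For an irrational segment, $\cZ^*(m)\asymp N_m+\sqrt m$ for all $m$ with $N_m>0$.
\end{cor}

To answer the second question, we first name the known source of persistent sets.

\begin{defin}
\label{defcyl}
A \textbf{nodal cylinder} in $\T^d$ is the zero set of a non-zero, possibly complex-valued, sum \eqref{eigen} whose frequencies all lie in one hyperplane $\langle\mu,a\rangle=k$, where $a\in\Z^d\setminus\{0\}$ and $k\in\Z$.
\end{defin}

Such a set is a union of closed geodesics of direction $a$. Every rational plane in $\T^3$ lies in a nodal cylinder, and so does the product of a nodal set on $\T^2$ with a circle.

\begin{thm}
\label{thmpers}
An arc $\cC\subset\T^3$ is persistent if and only if it is algebraic or lies in a nodal cylinder.

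Moreover, let $\cC$ be any finite union of algebraic arcs, and let $\ell\geq1$. For a set of $m\equiv3\pmod 8$ of positive lower density, some eigenfunction in $V_m$ vanishes to order at least $\ell$ at every point of $\cC$.
\end{thm}
\noindent
Theorem \ref{thmpers} is proved in Section \ref{secpers}. Its first alternative is not contained in its second. For instance, the arc
\begin{equation}
\label{example}
\gamma(t)=\frac1\pi\big(\arctan t^3,\ \arctan t^4,\ \arctan t^5\big),\qquad 1\leq t\leq 2,
\end{equation}
is algebraic, hence persistent, but lies in no nodal cylinder (Proposition \ref{propexample}). Nothing of this kind happens for curves on $\T^2$.

Algebraic arcs are dense among analytic arcs, and this has a strong consequence for the first question. Let $\mathcal{A}$ be the real Banach space, with the supremum norm, of continuous maps from the disc $\{|t|\leq2\}$ to $\C^3$ that are holomorphic inside the disc and real on $[-2,2]$. Let $\mathcal{A}_0$ be the open subset of maps that induce an embedding $[0,1]\to\T^3$.

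\begin{thm}
\label{thmgeneric}
Let $\psi:\mathbb{N}\to\R$ be any function. For all $\gamma$ in a dense $G_\delta$ subset of $\mathcal{A}_0$, we have $\cZ^*(m)>\psi(m)$ for infinitely many $m$.
\end{thm}
\noindent
Theorem \ref{thmgeneric} is proved in Section \ref{secgeneric}.

The proof of Theorem \ref{thmpers} applies in other dimensions. It classifies the persistent connected analytic submanifolds of $\T^3$ and of $\T^4$, in every codimension.

\begin{thm}
\label{thmhigh}
Let $d\geq3$, and let $\cC\subset\T^d$ be a connected real-analytic submanifold.
\begin{enumerate}
\item If $\delta(\cC)\leq d-3$, or if $\delta(\cC)=d-2$ and $d\leq4$, then $\cC$ is persistent.
\item If $\delta(\cC)\geq d-1$, then $\cC$ is persistent if and only if it lies in a nodal cylinder.
\end{enumerate}
\end{thm}

We do not settle the remaining case $\delta(\cC)=d-2$, $d\geq5$, except for cosets of subtori (Proposition \ref{proptori}). Our results concern extremal eigenfunctions, and they do not improve the variance bounds of \cite{ruwiye,maff}.

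\subsection{Outline of the paper}
The starting point is a comparison of two dimensions. Trigonometric polynomials of degree at most $\sqrt m$, restricted to an algebraic arc, span a space of dimension $O(\sqrt m)$. The dimension $N_m$ of the eigenspace is of order $\sqrt m$ on average, so curves on $\T^3$ are a borderline case. The outcome is decided by the classical fact that $N_m/\sqrt m$ is unbounded, which we recall in Section \ref{seclattice}.

Producing a function with prescribed zeros by counting parameters is the standard device of the polynomial method. We apply it within a single eigenspace in Section \ref{secrank}. There we also show that restriction to a non-algebraic arc loses at most half of the dimension. Theorem \ref{thmbound} follows in Section \ref{secbound}.

In Section \ref{secpers} we show that a persistent non-algebraic arc lies on a persistent real algebraic surface. The theorem of Bourgain and Rudnick \cite{brinv}, which is the one deep result that we use, forces this surface to contain segments. Algebraicity then makes it a cylinder. Section \ref{secgeneric} treats generic arcs, and Section \ref{secaux} contains the auxiliary results.

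\section{Background on lattice points on spheres}
\label{seclattice}
By Gauss's formula for $N_m$, the next lemma is a statement about large class numbers, of the type proved by Chowla \cite{chowla}. We include a direct proof, by averaging over a progression.

\begin{lemma}
\label{lemrich}
Let $d=3$.
\begin{enumerate}
\item There is an absolute $c>0$ such that $N_m\geq c\sqrt m\log\log m$ for infinitely many $m\equiv3\pmod8$.
\item For every $A>0$, the set of $m\equiv3\pmod8$ with $N_m\geq A\sqrt m$ has positive lower density.
\end{enumerate}
\end{lemma}
\begin{proof}
For $y\geq3$ put
\begin{equation*}
Q=\prod_{3\leq p\leq y}p,\qquad \sigma=\prod_{3\leq p\leq y}\Big(1+\frac1p\Big),
\end{equation*}
the products being over primes. The estimates of Chebyshev and Mertens give $\log Q\ll y$ and $\sigma\gg\log y$.

For an odd prime $p$, the congruence $\mu_1^2+\mu_2^2+\mu_3^2\equiv b\pmod p$ has $p^2+p\big(\frac{-b}{p}\big)$ solutions. Take $b=-1$. The vectors $\mu$ with odd coordinates and $|\mu|^2\equiv-1\pmod Q$ then form $Q^2\sigma$ residue classes modulo $2Q$. For $X\geq Q^2$, each class has
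\begin{equation*}
\frac{4\pi}{3}(2^{3/2}-1)\frac{X^{3/2}}{(2Q)^3}+O\Big(\frac{X}{Q^2}\Big)
\end{equation*}
points in the shell $X<|\mu|^2\leq2X$.

Let $\mathcal{M}$ be the set of $m\in(X,2X]$ with $m\equiv3\pmod8$ and $m\equiv-1\pmod Q$. There are absolute constants $c_1,K>0$ such that, for $X\geq KQ^2$,
\begin{equation}
\label{average}
\sum_{m\in\mathcal{M}}N_m\geq c_1\sigma\frac{X^{3/2}}{Q},\qquad\#\mathcal{M}\leq\frac XQ.
\end{equation}
Hence some $m\in\mathcal{M}$ has $N_m\geq c_1\sigma\sqrt X$. If $X=KQ^2$, then $\log\log m\ll\log y\ll\sigma$. Letting $y\to\infty$ proves the first assertion.

For the second, fix $y$ with $c_1\sigma\geq2\sqrt2A$. Let $\mathcal{M}'$ consist of the $m\in\mathcal{M}$ with $N_m\geq c_1\sigma\sqrt X/2$. These $m$ satisfy $N_m\geq A\sqrt m$, and \eqref{average} gives
\begin{equation*}
\sum_{m\in\mathcal{M}'}N_m\geq c_1\sigma\frac{X^{3/2}}{2Q}.
\end{equation*}
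It is known that $\sum_{m\leq X}N_m^2\ll X^2$; see \cite{chkuos} for an asymptotic formula. By the Cauchy--Schwarz inequality, $\#\mathcal{M}'\gg\sigma^2X/Q^2$ for all large $X$.
\end{proof}

For $d=4$ and $Q,\sigma$ as above, Jacobi's four-square formula gives $N_Q=8Q\sigma$. Together with Lemma \ref{lemrich}, this shows that
\begin{equation}
\label{unbounded}
\limsup_{m\to\infty}\frac{N_m}{m^{(d-2)/2}}=\infty\qquad(d=3,4).
\end{equation}
In every dimension $d\geq 3$ we have $\sum_{m\leq X}N_m\asymp X^{d/2}$, and therefore
\begin{equation}
\label{positive}
\limsup_{m\to\infty}\frac{N_m}{m^{(d-2)/2}}>0.
\end{equation}

\section{The rank of the restriction map}
\label{secrank}
In this section $d\geq3$ is arbitrary. For $\cC\subset\T^d$ put
\begin{equation*}
K_m(\cC)=\{F\in V_m:F|_{\cC}\equiv0\}.
\end{equation*}
By the definition of the Zariski closure, a trigonometric polynomial vanishes on $\cC$ if and only if it vanishes on $Y(\cC)$. If $\cC$ is an arc or a connected analytic submanifold, then its ring of analytic functions has no zero divisors, so $Y(\cC)$ is irreducible.

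\subsection{Closures of codimension at least two}
\begin{prop}
\label{propkernel}
Let $\cC\subset\T^d$ be non-empty and let $\ell\geq1$. There is a constant $A=A(\cC,\ell)$ such that the functions $F\in V_m$ vanishing to order at least $\ell$ at every point of $\cC$ form a subspace of codimension at most $Am^{\delta(\cC)/2}$.
\end{prop}
\begin{proof}
Put $\delta=\delta(\cC)$. The map $z\mapsto(z_1,z_1^{-1},\dots,z_d,z_d^{-1})$ identifies $Y(\cC)$ with an algebraic subset of $\C^{2d}$ of dimension $\delta$. The affine Hilbert polynomial of this set has degree $\delta$ \cite[Chapter 9]{colios}. So the polynomials of degree at most $n$ restrict to a space of dimension $O(n^\delta)$.

For $\mu\in\cE(m)$, the function $z^\mu$ is a monomial of degree at most $\sqrt{dm}$ in these $2d$ coordinates. Thus the space $V_m|_{\cC}$ has dimension $O(m^{\delta/2})$. Since $V_m$ is stable under differentiation, the linear map
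\begin{equation*}
F\longmapsto\big(\partial^\beta F|_{\cC}\big)_{|\beta|<\ell}
\end{equation*}
has rank $O(\ell^dm^{\delta/2})$. Its kernel is the subspace in question.
\end{proof}

\subsection{Closures of codimension at most one}
If $\delta(\cC)=d$, then $K_m(\cC)=0$. If $\delta(\cC)=d-1$, then vanishing on $\cC$ amounts to vanishing on a real hypersurface, whatever the real dimension of $\cC$ is.

\begin{lemma}
\label{lemreal}
Suppose that $Y=Y(\cC)$ is irreducible of dimension $d-1$. Then $Y\cap\T^d$ contains a connected real-analytic hypersurface $\Sigma$ of $\T^d$, every non-empty open subset of which is Zariski dense in $Y$.
\end{lemma}
\begin{proof}
If a trigonometric polynomial vanishes on $\cC$, so does its complex conjugate. Hence $Y$ is invariant under $z\mapsto(1/\bar z_1,\dots,1/\bar z_d)$. In the coordinates $x\in\C^d$ given by $z_j=e(x_j)$, this map is $x\mapsto\bar x$.

The singular locus of $Y$ is a proper algebraic subset, so $\cC$ contains a non-singular point $x^0$ of $Y$. After renumbering the coordinates, $Y$ is given near $x^0$ by an equation $x_d=h(x_1,\dots,x_{d-1})$. Here $h$ is holomorphic on a polydisc with real centre. By invariance under conjugation, $h$ is real at real points. Let $\Sigma$ be the graph of $h$ over the real points of the polydisc.

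Suppose that a Laurent polynomial vanishes on a non-empty open subset of $\Sigma$. By the identity theorem it vanishes on the complex graph, which is open in $Y$. As $Y$ is irreducible, it vanishes on $Y$.
\end{proof}

\begin{prop}
\label{prophalf}
If $Y(\cC)$ is irreducible and $\delta(\cC)\geq d-1$, then
\begin{equation*}
\dim K_m(\cC)\leq N_m/2\qquad\text{for all }m.
\end{equation*}
\end{prop}
\begin{proof}
We may assume that $\delta(\cC)=d-1$. Take $\Sigma$ from Lemma \ref{lemreal}, so that $K:=K_m(\cC)=K_m(\Sigma)$. After shrinking $\Sigma$, there is a constant vector $v$ that is everywhere transverse to it. Consider the linear map
\begin{equation}
\label{normal}
K\longrightarrow V_m/K,\qquad F\longmapsto\partial_vF+K.
\end{equation}
If $F$ is in its kernel, then $F$ and $\partial_vF$ both vanish on $\Sigma$. So $F$ is an analytic solution of $(\Delta+\lambda^2)F=0$ with zero Cauchy data on $\Sigma$. A real hypersurface is non-characteristic for $\Delta$, and uniqueness in the Cauchy--Kovalevskaya theorem gives $F=0$. Thus \eqref{normal} is injective, and $\dim K\leq N_m-\dim K$.
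\end{proof}

\section{The number of intersections: proof of Theorem \ref{thmbound}}
\label{secbound}
\begin{proof}[Proof of Theorem \ref{thmbound}]
Suppose first that $\cC$ is algebraic. Let $\widetilde Y$ be the smooth projective model of the irreducible curve $Y(\cC)$. Each coordinate $z_j$ is a non-zero rational function on $\widetilde Y$. Let $D$ be the sum of the divisors of zeros and the divisors of poles of $z_1,z_2,z_3$, all taken with positive sign.

For $\mu\in\cE(m)$, the poles of $z^\mu$ are bounded by $\lfloor\sqrt m\rfloor D$. The same bound then holds for the poles of any $F\in V_m$. If $F|_{\cC}\not\equiv0$, then $F$ is a non-zero rational function on $\widetilde Y$, and it has as many zeros as poles. Every point of $\cC$ is the image of a point of $\widetilde Y$, so
\begin{equation*}
\cZ^*(m)\leq\sqrt m\,\deg D.
\end{equation*}

Now suppose that $\cC$ is not algebraic, so that $\delta(\cC)\geq2$. Let $N=N_m>0$, and note that $N$ is even. By Proposition \ref{prophalf}, the space $V_m|_{\cC}$ has dimension at least $N/2$. Given any $N/2-1$ distinct points of $\cC$, this space contains a non-zero function that vanishes at all of them. This proves \eqref{halfN}. Combining \eqref{halfN} with the first part of Lemma \ref{lemrich} gives \eqref{loglog}. In particular, $\cZ^*(m)/\sqrt m$ is unbounded.
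\end{proof}

\begin{proof}[Proof of Corollary \ref{corseg}]
Parametrise the segment as $x^0+t\alpha$, with $|\alpha|=1$ and $0\leq t\leq L$. A Gaussian eigenfunction is almost surely non-zero at $x^0$. So \eqref{mean} and \eqref{halfN} give
\begin{equation*}
\cZ^*(m)\geq\max\Big(\frac{N}{2}-1,\ \frac{2}{\sqrt3}L\sqrt m\Big)\gg N+\sqrt m.
\end{equation*}
For the upper bound we use the following classical estimate \cite[Part III, Problem 206.2]{polsze}. A non-zero sum $\sum_{j=1}^nb_je(\omega_jt)$, with real frequencies $\omega_1<\dots<\omega_n$, has at most $n-1+(\omega_n-\omega_1)L$ zeros in an interval of length $L$. For $F(x^0+t\alpha)$ we have $n\leq N$ and $|\omega_j|\leq\sqrt m$. Hence $\cZ^*(m)\leq N-1+2L\sqrt m$.
\end{proof}

The method of \cite{totzel,brgafa} derives the bound $O(\lambda)$ from goodness of the curve. In Proposition \ref{propgood} we show that no arc on $\T^3$ is good, not even an algebraic one.

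\section{Persistence: proof of Theorems \ref{thmpers} and \ref{thmhigh}}
\label{secpers}
\subsection{Preparatory results}
The first lemma is the construction of \cite{brinv,ruwiye}, written for an arbitrary rational direction.

\begin{lemma}
\label{lemcyl}
Every nodal cylinder is persistent.
\end{lemma}
\begin{proof}
Let $G$ be a non-zero sum with frequencies in $\cE(m)\cap\{\langle\mu,a\rangle=k\}$. For $j\in\mathbb{N}$, the frequencies $\mu+ja$ of the function $e(j\langle a,x\rangle)G(x)$ satisfy
\begin{equation*}
|\mu+ja|^2=m+2jk+j^2|a|^2=:m_j.
\end{equation*}
The real and imaginary parts of this function are not both zero, and they vanish wherever $G$ does. They belong to $V_{m_j}$ for large $j$, and $m_j\to\infty$.
\end{proof}

For the converse we need the following theorem.

\begin{thm}[Bourgain and Rudnick {\cite[Theorem 1.2]{brinv}}]
\label{thmBR}
A real-analytic hypersurface in $\T^d$ with nowhere vanishing Gauss--Kronecker curvature does not lie in the nodal set of any eigenfunction of sufficiently large eigenvalue.
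\end{thm}

\begin{lemma}
\label{lemline}
Let $Y\subset(\C^*)^d$ be an algebraic set. If $Y\cap\T^d$ contains a straight segment through the point $x$, then it contains a closed geodesic $x+\R a$, with $a\in\Z^d\setminus\{0\}$.
\end{lemma}
\begin{proof}
Let $v$ be the direction of the segment. A trigonometric polynomial that vanishes on the segment vanishes on $x+\R v$ by analyticity, and on the closure of this line by continuity. So $Y$ contains the closure. The closure is $x+H$, where $H$ is a subtorus of $\T^d$ of positive dimension, and every such subtorus contains a closed geodesic through the origin.
\end{proof}

\begin{prop}
\label{propcyl}
If $\cC\subset\T^d$ is persistent and $Y=Y(\cC)$ is irreducible of dimension $d-1$, then $\cC$ lies in a nodal cylinder.
\end{prop}
\begin{proof}
Take $\Sigma\subset Y$ from Lemma \ref{lemreal}. An eigenfunction that vanishes on $\cC$ vanishes on $\Sigma$, so every open piece of $\Sigma$ is persistent. By Theorem \ref{thmBR}, the Gauss--Kronecker curvature of $\Sigma$ vanishes identically.

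Let $\Sigma_0\subset\Sigma$ be a non-empty open set on which the Gauss map has constant rank. This rank is less than $d-1$. The fibres of a Gauss map of constant rank are, locally, open subsets of affine subspaces \cite[Lemma 2]{chelas}. For $d=3$ this is the familiar fact that a surface of zero curvature is ruled. Hence every point of $\Sigma_0$ lies on a segment contained in $\Sigma$.

By Lemma \ref{lemline}, the countably many relatively closed sets
\begin{equation*}
\Sigma_a=\{x\in\Sigma_0:x+\R a\subset Y\},\qquad a\in\Z^d\setminus\{0\},
\end{equation*}
cover $\Sigma_0$. By Baire's theorem, some $\Sigma_a$ contains a non-empty open subset $\Omega$ of $\Sigma$. Fix this $a$.

Let $F$ be an eigenfunction that vanishes on $\cC$, and so on $Y$. Group its terms as
\begin{equation*}
F=\sum_{k\in\Z}G_k,\qquad G_k(x)=\sum_{\substack{\mu\in\cE(m)\\ \langle\mu,a\rangle=k}}c_\mu e(\langle\mu,x\rangle).
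\end{equation*}
For $x\in\Omega$ and all real $t$ we have
\begin{equation*}
0=F(x+ta)=\sum_ke(kt)G_k(x).
\end{equation*}
So every $G_k$ vanishes on $\Omega$. Since $\Omega$ is Zariski dense in $Y$, every $G_k$ vanishes on $\cC$. At least one $G_k$ is non-zero, and its zero set is a nodal cylinder containing $\cC$.
\end{proof}

\subsection{Proof of the theorems}
\begin{proof}[Proof of Theorem \ref{thmhigh}]
Put $\delta=\delta(\cC)$. Under the hypotheses of the first part, \eqref{unbounded} and \eqref{positive} show that $N_m/m^{\delta/2}$ is unbounded. By Proposition \ref{propkernel} with $\ell=1$, we have $K_m(\cC)\neq0$ for infinitely many $m$.

In the second part, Lemma \ref{lemcyl} gives the sufficiency of the condition. Conversely, a persistent set has $\delta\neq d$. So $\delta=d-1$, and Proposition \ref{propcyl} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmpers}]
An arc and its interior have the same Zariski closure, so the equivalence is the case $d=3$ of Theorem \ref{thmhigh}.

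A finite union $\cC$ of algebraic arcs has $\delta(\cC)=1$. By Proposition \ref{propkernel}, an eigenfunction vanishing to order at least $\ell$ on $\cC$ exists whenever $N_m>A(\cC,\ell)\sqrt m$. By the second part of Lemma \ref{lemrich}, this holds for a set of $m\equiv3\pmod8$ of positive lower density.
\end{proof}

\section{Generic arcs: proof of Theorem \ref{thmgeneric}}
\label{secgeneric}
\begin{lemma}
\label{lemdense}
The maps that parametrise algebraic arcs are dense in $\mathcal{A}_0$.
\end{lemma}
\begin{proof}
Triples $(p_1,p_2,p_3)$ of real polynomials are dense in $\mathcal{A}$. Given such a triple in $\mathcal{A}_0$ and a large integer $n$, put
\begin{equation*}
\gamma_j(t)=\frac n\pi\arctan\frac{\pi p_j(t)}{n},\qquad j=1,2,3.
\end{equation*}
As $n\to\infty$, we have $\gamma_j\to p_j$ uniformly on the disc. In particular $\gamma\in\mathcal{A}_0$ for large $n$. Moreover
\begin{equation}
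\label{rational}
e(\gamma_j(t))=\left(\frac{n+i\pi p_j(t)}{n-i\pi p_j(t)}\right)^n
\end{equation}
is a rational function of $t$, so the arc is algebraic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmgeneric}]
For $M\in\mathbb{N}$, let $\mathcal{U}_M$ be the set of $\gamma\in\mathcal{A}_0$ with the following property. There are integers $m\geq M$ and $n>\max(\psi(m),0)$, a function $F\in V_m$, and points $t_0<\dots<t_n$ in $[0,1]$ such that
\begin{equation}
\label{signs}
(-1)^jF(\gamma(t_j))>0,\qquad 0\leq j\leq n.
\end{equation}
The set $\mathcal{U}_M$ is open. Also, \eqref{signs} implies that $F|_{\cC}\not\equiv0$ and $\cZ(F)\geq n$, so $\cZ^*(m)>\psi(m)$. By Baire's theorem, it is enough to show that each $\mathcal{U}_M$ is dense. By Lemma \ref{lemdense}, it is enough to approximate a map $\gamma$ whose arc is algebraic.

By Theorem \ref{thmpers}, there are $m\geq M$ and an eigenfunction $F\in V_m$ vanishing on this arc. Fix an integer $n>\max(\psi(m),0)$ and put $t_j=j/n$.

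The mean of $F$ over a sphere of radius $r$ about $x$ is $F(x)\sin(\lambda r)/(\lambda r)$, and $F$ does not vanish on any ball. So $F$ takes both signs in every neighbourhood of each of its zeros. Given $\epsilon>0$, we may therefore choose $v_j\in\R^3$ with
\begin{equation*}
|v_j|<\epsilon,\qquad(-1)^jF(\gamma(t_j)+v_j)>0.
\end{equation*}
Let $q$ be the $\R^3$-valued polynomial of degree at most $n$ with $q(t_j)=v_j$. Since $n$ is fixed, $q\to0$ in $\mathcal{A}$ as $\epsilon\to0$. For small $\epsilon$, the map $\gamma+q$ lies in $\mathcal{A}_0$ and satisfies \eqref{signs}. So it belongs to $\mathcal{U}_M$.
\end{proof}

\section{Proof of auxiliary results}
\label{secaux}
We first verify the example from the Introduction.

\begin{prop}
\label{propexample}
The arc \eqref{example} is algebraic and lies in no nodal cylinder.
\end{prop}
\begin{proof}
As in \eqref{rational}, the functions $e(\gamma_j(t))$ are rational in $t$, so the arc is algebraic.

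Suppose that a sum $G$ as in Definition \ref{defcyl} vanishes on the arc. Let $P$ be the orthogonal projection of $\R^3$ onto $a^\perp$. Then
\begin{equation*}
G(x)=e\big(k\langle a,x\rangle/|a|^2\big)\,G_0(Px),
\end{equation*}
where $G_0$ solves $(\Delta+\kappa)G_0=0$ on the plane $a^\perp$ for some $\kappa\geq0$. Let $g$ be the real or the imaginary part of $G_0$, chosen to be non-zero. It solves the same equation and extends to an entire function. Since $\gamma$ is analytic on the whole real line, $g(P\gamma(t))=0$ for all real $t$, and hence for complex $t$ near $0$.

The lowest homogeneous term in the Taylor series of $g$ at the origin is a real harmonic polynomial in two variables. It is therefore a product of pairwise non-proportional linear forms. It follows that the germ of $\{g=0\}$ at the origin of $\C^2$ is a union of smooth branches. One of them contains the germ of $P\gamma$.

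The coordinates of $\gamma$ vanish at $t=0$ to orders $3$, $4$ and $5$. So in suitable linear coordinates on $a^\perp$ we have $P\gamma=(u,v)$, where $u$ and $v$ vanish to orders $p<q$ taken from $\{3,4,5\}$. Since $p<q$, a smooth branch containing this germ is a graph $v=\phi(u)$ with $\phi$ holomorphic. Then $p$ divides $q$, which is false.
\end{proof}

Next we show that no arc is good. By Lemma \ref{lemrich}, the bound below is at most $\exp(-c'\lambda\log\log\lambda)$ for infinitely many eigenvalues, for some $c'>0$.

\begin{prop}
\label{propgood}
For every arc $\cC\subset\T^3$ there are $A,c>0$ with the following property. If $N_m\geq A\sqrt m$, then some $F\in V_m$ has $\|F\|_{L^2(\T^3)}=1$ and $\sup_{\cC}|F|\leq e^{-cN_m}$.
\end{prop}
\begin{proof}
Parametrise the arc by $[-1,1]$ and lift $\gamma$ to $\R^3$. For some $\rho>1$, the lift is holomorphic on a neighbourhood of the closed ellipse with foci $\pm1$ and sum of semi-axes $\rho$. If $F\in V_m$ has norm one, then $|F\circ\gamma|\leq\sqrt Ne^{B\sqrt m}$ on this ellipse, where $B=B(\gamma)$. By Bernstein's estimate, the $j$-th Chebyshev coefficient of $F\circ\gamma$ is at most $2\sqrt Ne^{B\sqrt m}\rho^{-j}$ in absolute value.

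Since $\dim V_m=N$, we can choose $F$ of norm one so that the coefficients with $0\leq j\leq N-2$ vanish. Then
\begin{equation*}
\sup_{\cC}|F|\ll\sqrt Ne^{B\sqrt m}\rho^{-N},
\end{equation*}
which gives the claim when $A$ is large enough.
\end{proof}

Finally, we treat one part of the case left open in Theorem \ref{thmhigh}.

\begin{prop}
\label{proptori}
For every $d\geq3$, a finite union of cosets of subtori of codimension two in $\T^d$ is persistent.
\end{prop}
\begin{proof}
Let $\cC$ be a coset of one such subtorus $H$. Let $\Lambda\subset\Z^d$ be the lattice of characters that are trivial on $H$; it has rank two. Exponentials whose frequencies agree modulo $\Lambda$ are proportional on $\cC$. So $\dim V_m|_{\cC}$ is at most the number of cosets of $\Lambda$ that meet $\cE(m)$.

The ball $|\mu|^2\leq X$ meets $O(X^{(d-2)/2})$ cosets of $\Lambda$. Let $P$ be the orthogonal projection onto the plane spanned by $\Lambda$. On each coset, $|\mu|^2-|P\mu|^2$ is constant. The set $P\Z^d$ is a fixed lattice of rank two with rational Gram matrix. By the theorem of Landau and Bernays \cite{bernays}, its vectors have only $O(X/\sqrt{\log X})$ distinct squared lengths up to $X$. Therefore
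\begin{equation*}
\sum_{m\leq X}\dim V_m|_{\cC}\ll\frac{X^{d/2}}{\sqrt{\log X}}.
\end{equation*}
The same bound holds for a finite union of cosets, since the dimensions are subadditive. As $\sum_{m\leq X}N_m\asymp X^{d/2}$, restriction to the union has a non-zero kernel for infinitely many $m$.
\end{proof}

\end{document}
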